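# Self-tuning phase separation at finite N: convergence from arbitrary initial states and the tuning time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an $N$-component lattice ferromagnet with an infinite-range repulsion $\lambda$ in a uniform field $h$. Ferraro, Coniglio and Zannetti found, for $N=\infty$ and by integrating the dynamics numerically, that the magnetization tunes itself to $h/\lambda$ and triggers phase coexistence. We prove self-tuning for every finite $N$, every $d\ge2$ and arbitrary initial states, with a rate that is uniform in large volumes. It holds throughout the region $|h|\le\lambda m_*$, where $m_*$ is the spontaneous magnetization of the short-range model. We obtain the exact weight of the Bragg peak for Ising spins, and show that the large $N$ condensate bounds this weight from below for unit spins with any $N$ in $d\ge3$. For Ising spins we also determine the worst-case time needed to bring the effective field below $\epsilon$. In two dimensions, at every subcritical temperature, it is $\exp[(\Gamma+o(1))/\epsilon]$, with $\Gamma$ given by the Wulff construction.

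## I. Introduction

Phase coexistence normally requires a finely adjusted field. Competing interactions can remove this requirement. On the membrane of a polarizing cell, enzymes of the same kind attract each other locally, while a shared cytosolic reservoir opposes the spread of either species. The membrane separates into two phases over a wide range of stimulation. This mechanism has been studied by simulating a lattice gas [2] and by droplet theory [3].

Ferraro, Coniglio and Zannetti [1] treated it in a Ginzburg–Landau model with $N=\infty$ components. They derived a region $T<T_C(h)$ in which the effective field $h-\lambda m$ vanishes and fluctuations condense at small wave vectors. Their numerical solution showed the magnetization approaching $h/\lambda$ and a Bragg peak growing. As they stress, the large $N$ model is Gaussian and has no domains. It also has no transition at $T>0$ in $d=2$. The case of biological interest, a scalar field on a surface, therefore lies outside their analysis.

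Here we treat the nonlinear stochastic dynamics at finite $N$, without a closure approximation. There are three results.

1. The magnetization converges from arbitrary initial states, at every temperature, with an explicit rate (Theorem 1). This includes the lattice version of the Langevin equation of Ref. [1].
2. The structure factor develops a Bragg peak. Its weight is exactly $m_*^2-h^2/\lambda^2$ for Ising spins. For unit spins in $d\ge3$ it is at least the condensate of Ref. [1] (Theorem 2).
3. For Ising spins, the worst-case tuning time agrees with the metastable lifetime of the ordinary Ising model, up to a polynomial factor and an arbitrarily small relative change of field (Theorem 3).

The equilibrium effect of a quadratic penalty is standard convex analysis, familiar from the Gaussian ensemble [4], and we claim no novelty for it. Coarsening under a global constraint has been studied by scaling arguments, approximate closures and simulation [3,5]. On the rigorous side, Holley's free energy method [6], recently developed for continuous spins in Ref. [7], gives convergence to the set of Gibbs states in a fixed field, with no rate at coexistence. The recent results on rapid ordering and mixing in two dimensions [8] concern biased initial data or plus boundary conditions, without feedback.

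The closest method comes from convex mean-field Langevin dynamics [9,10]. From it we borrow the combination of conditional entropies with the tangent inequality for a convex energy. Those works assume a uniform logarithmic Sobolev inequality (LSI) when the mean field is frozen. That assumption fails at coexistence, which is where our feedback drives the system, so we work with blocks of growing size. The metastable lifetimes in a constant field are due to Schonmann [11] and to Schonmann and Shlosman [12]. Our contribution there is to transfer them to a field that depends on the state, for which the dynamics is not monotone.

Section II defines the model. Section III gives the phase diagram and a free energy inequality. Section IV derives the three theorems, and Section V summarizes them.

## II. The model

Consider a periodic lattice of side $L\ge4$ in dimension $d\ge2$, with $V=L^d$ sites and spins $\sigma_x\in\mathbb R^N$. For $\lambda>0$ and $h\in\mathbb R^N$, let

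$$
H=H_0-Vh\cdot m+\frac{\lambda V}{2}|m|^2,\qquad H_0=\frac12\sum_{\langle xy\rangle}|\sigma_x-\sigma_y|^2,\qquad m=\frac1V\sum_x\sigma_x . \tag{1}
$$

The effective field is $u=h-\lambda m$. The equilibrium measure is $\pi\propto e^{-\beta H}\rho^{\otimes V}$, with $\beta=N/T$. We allow two choices of the single-site probability measure $\rho$, each with an exponent $\kappa$.

* **Soft spins** ($\kappa=d$). Here $\rho\propto e^{-\beta W}d\sigma$, with $W=\frac r2|\sigma|^2+\frac g4|\sigma|^4$ and $g>0$. With $\phi=\sqrt N\sigma$, this is the functional of Ref. [1] on a lattice.
* **Unit spins** ($\kappa=d-1$). Here $\rho$ is uniform on $\{|\sigma|=1\}$, which is the limit $g=-r\to\infty$. For $N=1$ these are Ising spins.

### A. Equation of motion

Soft spins follow the Langevin equation with drift $-\nabla_x[H+\sum_yW(\sigma_y)]$ and noise of variance $2/\beta$ per unit time. Unit spins with $N\ge2$ follow the corresponding equation on the sphere. Ising spins follow the heat-bath rule: at rate one, $\sigma_x$ is reset, and it takes the value $+1$ with probability

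$$
\tfrac12\Big[1+\tanh\beta\Big(\sum_{y\sim x}\sigma_y+u_x\Big)\Big],\qquad u_x=u+\lambda\sigma_x/V. \tag{2}
$$

All three dynamics are reversible for $\pi$. The law at time $t$ is $\mu_t$.

Put $Q=1+V^{-1}\sum_x|\sigma_x|^2$. The initial law is arbitrary, except that for soft spins we require $\mu_0(Q)\le Q_0$. Constants $C,c>0$ depend only on the model parameters and $Q_0$. They do not depend on $L$, on time, or otherwise on $\mu_0$.

Write $\mathrm{KL}$ for relative entropy, and let

$$
\mathcal I(\mu)=\sum_x\pi\big(|\nabla_x\sqrt{d\mu/d\pi}\,|^2\big).
$$

For Ising spins $\nabla_x$ is the difference under a flip at $x$. The flip rates are bounded below, so in all cases the usual entropy production formula gives

$$
\mathrm{KL}(\mu_t|\pi)+c\int_s^t\mathcal I(\mu_{s'})\,ds'\le \mathrm{KL}(\mu_s|\pi),\qquad s\le t. \tag{3}
$$

## III. Static properties and phase diagram

### A. The locking region

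For a box $B$, let $H_B$ be the part of $H_0$ internal to $B$, and let $M_B=\sum_{x\in B}\sigma_x$. Denote by $\nu_{B,w}$ the measure proportional to $e^{-\beta(H_B-w\cdot M_B)}\rho^{\otimes B}$, and by $Z_B(w)$ its normalization. The corresponding objects on the torus are $\nu_w$ and $Z_L(w)$.

In both geometries

$$
\langle|\sigma_x|^2\rangle\le C(1+|w|^2). \tag{4}
$$

This is trivial for unit spins. For soft spins, integrate by parts at a site where $a=\langle|\sigma_x|^2\rangle$ is largest. The bond terms are nonnegative there, so $N/\beta\ge ga^2+ra-|w|\sqrt a$, and (4) follows.

Bond energies are nonnegative, so $\ln Z_B$ is subadditive. Hence the pressure $p(w)=\lim_B(\beta|B|)^{-1}\ln Z_B(w)$ exists, and

$$
\ln Z_B(w)\ge\beta|B|p(w),\qquad \ln Z_L(w)\le\beta Vp(w)+C(1+|w|^2)V/L. \tag{5}
$$

For the second bound, first remove the periodic bonds. Then glue together many copies of the resulting cube, bounding the cost by Jensen's inequality and (4). Equation (4) also gives

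$$
|p(w)-p(w')|\le C(1+|w|+|w'|)\,|w-w'|. \tag{6}
$$

The function $p$ is convex and $O(N)$ invariant. Its subdifferential $\partial p(0)$ is thus a ball, whose radius is the spontaneous magnetization $m_*$. Define

$$
v=\arg\min_w\Big\{p(w)+\frac{|w-h|^2}{2\lambda}\Big\},\qquad m_{eq}=\frac{h-v}{\lambda}.
$$

The minimizer is unique and is characterized by $m_{eq}\in\partial p(v)$. Therefore

$$
m_{eq}=h/\lambda\iff v=0\iff |h|\le\lambda m_* . \tag{7}
$$

We shall use the tangent gap $D(u)=p(u)-p(v)-(u-v)\cdot m_{eq}\ge0$. Since $p(u)-p(0)\ge m_*|u|$, in the region (7) it satisfies

$$
D(u)\ge(m_*-|h|/\lambda)\,|u|. \tag{8}
$$

### B. A free energy inequality

Completing the square in (1) gives $\pi\propto\nu_v\,e^{-\beta\lambda V|m-m_{eq}|^2/2}$. Consequently

$$
\mathcal F(\mu):=\frac{\mathrm{KL}(\mu|\nu_v)}{\beta V}+\frac\lambda2\,\mu(|m-m_{eq}|^2)=\frac{\mathrm{KL}(\mu|\pi)}{\beta V}+\mathcal F(\pi). \tag{9}
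$$

In particular $\mathcal F(\pi)\le\mathcal F(\nu_v)\le C$. We also have $\nu_v(e^{VQ})\le e^{CV}$: drop $H_0$ in the numerator and use Jensen's inequality in the denominator. The entropy inequality $\mu(G)\le \mathrm{KL}(\mu|\nu)+\ln\nu(e^G)$ then gives

$$
\mu(Q)\le C(1+\mathcal F(\mu)). \tag{10}
$$

Our aim is to bound $\mathcal F$ in terms of $\mathcal I$. Fix an integer $2\le\ell\le\sqrt L$ and partition the torus into boxes with sides between $\ell$ and $2\ell$. Conditioned on the spins outside such a box, $\pi$ becomes the measure $\pi_B$ given by

$$
\frac{d\pi_B}{d\rho^{\otimes B}}=\frac1{Z'_B}\exp\Big\{-\beta\Big[H_B+H_{\partial B}+\frac{\lambda|M_B|^2}{2V}-u_B\cdot M_B\Big]\Big\}. \tag{11}
$$

Here $H_{\partial B}$ contains the bonds leaving $B$. The field $u_B=u+\lambda M_B/V$ depends only on the outside spins.

**Step 1: the block LSI.** We claim that, uniformly in the outside spins,

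$$
\mathrm{Ent}_{\pi_B}(F^2)\le e^{C\ell^\kappa}\sum_{x\in B}\pi_B(|\nabla_xF|^2). \tag{12}
$$

We use three standard facts [13]. The LSI tensorizes. A perturbation of the log-density with oscillation $a$ multiplies its constant by at most $e^a$. A uniformly convex potential satisfies it with a dimension-free constant.

For soft spins, $W$ is the sum of a uniformly convex and a bounded function, and the bracket in (11) is convex. This gives the constant $e^{C|B|}$.

For unit spins we use the familiar bisection argument. Let $A_j$ be the largest LSI constant of $\nu_{B,w}$ over boxes with sides at most $2^j$ and fields $|w|\le|h|+\lambda$. Then $A_0\le C$. Halving all sides removes at most $d\,2^{j(d-1)}$ bonds, each with energy in $[0,2]$. Hence $A_j\le\exp(2\beta d\,2^{j(d-1)})A_{j-1}$, and so $\ln A_j\le C2^{j(d-1)}$. The two remaining terms in (11) have oscillation at most $C(\ell^{d-1}+\ell^{2d}/V)\le C\ell^{d-1}$. This proves (12).

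**Step 2: the conditional density.** Apply Jensen's inequality with respect to $\nu_{B,u_B}$, and use (4), (5) and $|u_B|^2\le CQ$. With $\partial B$ the set of outside neighbours of $B$, this gives

$$
\beta^{-1}\ln Z'_B\ge|B|p(u_B)-C\sum_{y\in\partial B}(Q+|\sigma_y|^2)-CQ|B|^2/V .
$$

By (6), replacing $u_B$ by $u$ in (11) and in this bound costs at most $C(Q|B|^2+|M_B|^2)/V$. Thus

$$
\frac1\beta\ln\frac{d\pi_B}{d\rho^{\otimes B}}\le-H_B-H_{\partial B}+u\cdot M_B-|B|p(u)+E_B, \tag{13}
$$

where

$$
E_B=C\sum_{y\in\partial B}(Q+|\sigma_y|^2)+\frac{C|B|}{V}\sum_{x\in B}(Q+|\sigma_x|^2).
$$

Averaged over the translates of the partition, $\sum_BE_B$ is at most $CVQ(\ell^{-1}+\ell^d/V)\le CVQ/\ell$.

**Step 3: summing over blocks.** Let $\mu^B$ be the conditional law of $\mu$ in $B$, given all other spins. Entropy tensorization for the product measure $\rho^{\otimes V}$ gives

$$
\mathrm{KL}(\mu|\rho^{\otimes V})\le\sum_B\mu\big[\mathrm{KL}(\mu^B|\rho^{\otimes B})\big]=\sum_B\mu\big[\mathrm{KL}(\mu^B|\pi_B)\big]+\sum_B\mu\Big[\ln\frac{d\pi_B}{d\rho^{\otimes B}}\Big].
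$$

By (12), the first sum on the right is at most $e^{C\ell^\kappa}\mathcal I(\mu)$. In the second we insert (13), use $\sum_B(H_B+H_{\partial B})\ge H_0$, and average over translates. We then substitute the result in

$$
\mathrm{KL}(\mu|\nu_v)=\mathrm{KL}(\mu|\rho^{\otimes V})+\beta\mu(H_0-Vv\cdot m)+\ln Z_L(v)
$$

and apply (5). This yields

$$
\frac{\mathrm{KL}(\mu|\nu_v)}{\beta V}\le\mu\big[(u-v)\cdot m-p(u)+p(v)\big]+\frac{C\mu(Q)}\ell+e^{C\ell^\kappa}\frac{\mathcal I(\mu)}V .
$$

The repulsive sign of $\lambda$ now enters. Since $u-v=-\lambda(m-m_{eq})$, the bracket equals $-D(u)-\lambda|m-m_{eq}|^2$. With (10), we conclude that for every $\mu$ with $\mathcal F(\mu)<\infty$,

$$
\mathcal F(\mu)+\mu(D(u))\le\frac{C(1+\mathcal F(\mu))}{\ell}+e^{C\ell^\kappa}\frac{\mathcal I(\mu)}V . \tag{14}
$$

Taking $\mu=\pi$ gives $\pi(|m-m_{eq}|^2)\le CL^{-1/2}$. So (7) is the exact equilibrium locking region for every finite $N$.

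## IV. Dynamical properties

### A. Self-tuning of the magnetization

We first check that $\mathcal F(\mu_1)\le C$. For Ising spins, $\mathcal F\le C$ for every law. For the diffusions, the Bakry–Émery curvature is bounded below uniformly in $L$. Indeed, $H$ is convex on $\mathbb R^{NV}$, $W$ has Hessian bounded below, and on the spheres $|\nabla_xH|\le C$. Under such a curvature bound, the entropy–cost inequality [14] states that

$$
\mathrm{KL}(\mu_1|\pi)\le C\,W_2(\mu_0,\pi)^2 ,
$$

where $W_2$ is the Wasserstein distance. The right side is at most $CV(\mu_0(Q)+\pi(Q))\le CV$, by (10).

By (3) and (9), $\mathcal F(\mu_t)$ is nonincreasing and

$$
\int_1^\infty \mathcal I(\mu_t)\,dt\le CV. \tag{15}
$$

Integrating (14) over $[1,t]$ therefore gives

$$
\mathcal F(\mu_t)\le\frac C\ell+\frac{Ce^{C\ell^\kappa}}{t-1}.
$$

Choose the largest $\ell\le\sqrt L$ with $e^{C\ell^\kappa}\le\sqrt t$. If no $\ell\ge2$ qualifies, use $\mathcal F\le C$ instead. This gives part (a) below.

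Now suppose $|h|<\lambda m_*$, and take $\ell=\lceil C'/\epsilon\rceil$ with $C'$ large. By (8) and (14), at any time $t\ge1$ with $\mathbb E|u(t)|>\epsilon$ we have $\mathcal I(\mu_t)\ge c\epsilon Ve^{-C\ell^\kappa}$. By (15), the set of such times has measure at most $C\epsilon^{-1}e^{C\ell^\kappa}$. We have proved the following.

**Theorem 1.** *Let $N\ge1$, $d\ge2$ and $T>0$. The following hold for soft and unit spins, uniformly in the initial law.*

*(a) For all $t\ge2$ and $L\ge4$,*

$$
\frac\lambda2\,\mathbb E|m(t)-m_{eq}|^2\le\mathcal F(\mu_t)\le\gamma(t,L):=C\big[(\ln t)^{-1/\kappa}+L^{-1/2}\big].
$$

*(b) If $|h|<\lambda m_*$, $0<\epsilon<1$ and $L\ge C\epsilon^{-2}$, then the total time during which $\mathbb E|h-\lambda m(t)|>\epsilon$ is at most $\exp(C\epsilon^{-\kappa})$.*

The limits of large time and large volume may thus be taken in either order, or together.

### B. The structure factor

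In this subsection the spins have unit length, and $t,L\to\infty$ in any manner. Define

$$
S(k,t)=\frac1V\,\mathbb E\Big|\sum_xe^{ik\cdot x}\sigma_x(t)\Big|^2,\qquad \mathcal S_{t,L}=\frac1V\sum_{k\ne0}S(k,t)\,\delta_k ,
$$

with $k\in(-\pi,\pi]^d$. The mode $k=0$ is excluded, so an atom at the origin in the limit is a Bragg peak at $k=0^+$, as in Ref. [1].

**Ising spins.** Let $\bar\mu_t$ be the average of $\mu_t$ over translations. Theorem 1 and convexity give $\mathrm{KL}(\bar\mu_t|\nu_v)=o(V)$. Tile the torus, up to $o(V)$ sites, with cubes $B$ of fixed side $n$. Decoupling the cubes changes $\ln\nu_v$ by at most $CV/n+o(V)$. Relative entropy with respect to a product measure is superadditive, so every limit point $\mu$ of $\bar\mu_t$ satisfies

$$
\mathrm{KL}(\mu|_B\,|\,\nu_{B,v})\le Cn^{d-1}.
$$

By the variational principle [15], $\mu$ is a translation invariant Gibbs state in the field $v$. Its magnetization is $m_{eq}$.

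For $v\ne0$ the Gibbs state is unique and clustering [15]. For $v=0$, every translation invariant Gibbs state is a mixture of the pure phases $\mu^\pm$ [16], and the magnetization fixes the weights. So the limit is unique in both cases.

The Fourier coefficients of $\mathcal S_{t,L}$ are $\bar\mu_t(\sigma_0\sigma_x)-\mathbb E\,m^2$, and they converge to $\mu(\sigma_0\sigma_x)-m_{eq}^2$. As $|x|\to\infty$, this tends to $m_*^2-h^2/\lambda^2$ if $v=0$, and to zero otherwise. That number is the mass of the limiting measure at the origin.

**Arbitrary $N$.** Let $d\ge3$ and let $L$ be even. Put

$$
\omega(k)=2\sum_i(1-\cos k_i),\qquad G_d=\int_{[-\pi,\pi]^d}\frac{dk}{(2\pi)^d\,\omega(k)},\qquad T_C(h)=\frac{1-|h|^2/\lambda^2}{G_d}.
$$

This $T_C(h)$ is the critical line of Ref. [1], with $-r/g=1$ and a lattice cutoff.

Fröhlich, Simon and Spencer [17] proved that $m_*^2\ge1-TG_d$. They also proved the Gaussian domination bound

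$$
\nu_0\big(e^{(f,\sigma)}\big)\le\exp\Big[\frac1{2\beta}\big(f,(-\nabla^2)^{-1}f\big)\Big]\qquad\text{if }\sum_xf_x=0 . \tag{16}
$$

Assume $T<T_C(h)$. Then $|h|<\lambda m_*$, so $v=0$.

We transfer (16) to the evolving state. Let $\Pi$ project onto the modes $|k|>q$, on which $\omega(k)\ge c_0q^2$ with $c_0=4/\pi^2$. Fix $0<\alpha<1$, and average (16) over a centred Gaussian $f$ with covariance $z\Pi$, where $z=\alpha\beta c_0q^2$. Using $-\ln(1-x)\le x/(1-\alpha)$ for $0\le x\le\alpha$, we get

$$
\ln\nu_0\big(e^{z\|\Pi\sigma\|^2/2}\big)\le-\frac N2\sum_{|k|>q}\ln\Big(1-\frac z{\beta\omega(k)}\Big)\le\frac{zT}{2(1-\alpha)}\sum_{k\ne0}\frac1{\omega(k)} .
$$

Theorem 1 gives $\mathrm{KL}(\mu_t|\nu_0)\le\beta V\gamma$. The entropy inequality then yields

$$
\frac1V\sum_{|k|>q}S(k,t)\le\frac{2\gamma(t,L)}{\alpha c_0q^2}+\frac{TG_d+o(1)}{1-\alpha}.
$$

The total mass of $\mathcal S_{t,L}$ is $1-\mathbb E|m|^2$, which tends to $1-|h|^2/\lambda^2$. Subtract the last bound from it, take the limit with $q^2/\gamma\to\infty$, and then let $\alpha\to0$. Together the two arguments prove the following.

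**Theorem 2.** *Let $t,L\to\infty$, with arbitrary initial laws.*

*(a) For Ising spins in $d\ge2$, the measure $\mathcal S_{t,L}$ converges weakly, and its limit has mass $\max\{m_*^2-h^2/\lambda^2,0\}$ at the origin. If $|h|<\lambda m_*$, then*

$$
\bar\mu_t\to\frac12\Big(1+\frac h{\lambda m_*}\Big)\mu^++\frac12\Big(1-\frac h{\lambda m_*}\Big)\mu^- .
$$

*(b) For unit spins with any $N$, let $d\ge3$, $L$ even and $T<T_C(h)$. If $q^2/\gamma(t,L)\to\infty$, then*

$$
\liminf\frac1V\sum_{0<|k|\le q}S(k,t)\ge\Big(1-\frac{|h|^2}{\lambda^2}\Big)\frac{T_C(h)-T}{T_C(h)} .
$$

Part (a) is phase separation with the lever rule, and it includes $d=2$. In part (b), $q$ may tend to zero, and the right side is precisely the condensate $\mathcal M^2(T)$ of Ref. [1].

### C. The tuning time

From now on the spins are Ising spins and $|h|<\lambda m_*$. By symmetry we take $b:=h/\lambda\ge0$. We study

$$
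\theta_\epsilon=\inf\{t:|u(t)|\le\epsilon\}.
$$

The reference process is the heat-bath dynamics on $\mathbb Z^d$ with $\lambda=0$ and a constant field $w>0$, started from all minus. Its magnetization increases continuously to a limit that is at least $m_*$ [18]. For $a\in(-m_*,m_*)$, let $\tau_a(w)$ be the time at which it reaches $a$.

Fix $a\in(-m_*,b)$ and $0<\delta<1$, and let $\epsilon$ be small. Below, $o(1)$ refers to $L\to\infty$ with everything else fixed. We couple processes by using the same clocks and uniform variables in (2). This preserves the order of two configurations as long as their fields $u_x$ are ordered.

**Concentration.** Suppose that $\mu_0$ is a product over blocks of bounded size. Then, for fixed $t$,

$$
\sup_{s\le t}|m(s)-\mathbb E\,m(s)|\to0\quad\text{in probability}. \tag{17}
$$

To see this, note that flipping one spin changes the probabilities (2) by at most $K=\beta(2d+\lambda)$ in total. One initial disagreement therefore produces at most $e^{Ks}$ disagreements on average. So $g_s(\sigma)=\mathbb E_\sigma m(s)$ changes by at most $2e^{Ks}/V$ under a flip.

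The martingale $s'\mapsto g_{s-s'}(\sigma(s'))$ jumps at rate at most $V$, so its increment over $[0,s]$ has variance $O(1/V)$. The Efron–Stein inequality gives the same order for the variance of $g_s(\sigma(0))$. This proves concentration on any finite grid of times. With probability $1-o(1)$, each grid interval of length $\Delta$ contains at most $2\Delta V$ updates. Since $\mathbb E\,m(s)$ is 2-Lipschitz, (17) follows. The argument also applies when $\lambda=0$.

**Upper bound.** Put $w=(1-\delta)\epsilon$ and $\tau=\tau_b(w)$. The jumps of $u$ have size $2\lambda/V$. So for large $L$, on the event $\theta_\epsilon>\tau$, the field keeps one sign throughout $[0,\tau]$.

If $u>\epsilon$ throughout, then $u_x\ge w$, and the configuration dominates the field-$w$ process on the torus started from all minus. By (17) and finite speed of propagation, the magnetization of that process at time $\tau$ tends to $b$ in probability. But $u>\epsilon$ means $m<b-\epsilon/\lambda$, so this case has probability $o(1)$.

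If $u<-\epsilon$ throughout, compare with the process in the field $-w$ started from all plus. Its magnetization tends to $-b$, whereas $m>b+\epsilon/\lambda$. This case also has probability $o(1)$. Neither estimate depends on $\mu_0$.

**Lower bound.** We need a state that keeps $u$ close to a value of order $\epsilon$ for a long time. This requires control of the magnetization to accuracy $o(\epsilon)$, although $\tau_a$ only records changes of order one. We gain the extra accuracy by a pigeonhole argument on constrained free energies. Set

$$
w=(1+\tfrac\delta2)\epsilon,\quad w'=(1+\delta)\epsilon,\quad m_w=b-\frac w\lambda,\quad \tau=\tau_a(w'),\quad n=\lfloor\epsilon^{-3}\rfloor,\quad t_*=\frac\tau n .
$$

For small $\epsilon$ we have $a<m_w<m_*$.

*Step 1: a nearly optimal metastable block.* Let $B$ be a cube of side $R$. Let $\eta_s$ be the law at time $s$ of the dynamics in $B$ with field $w'$ and plus boundary condition, started from all minus. These laws increase with $s$ in the stochastic order $\preceq$.

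As $R\to\infty$, finite speed of propagation gives $\eta_\tau(M_B)/|B|\to a$. Convexity of the pressure gives $\liminf\nu_{B,w}(M_B)/|B|\ge m_*$. We may therefore fix $R\ge\epsilon^{-3}$ such that

$$
\eta_\tau(M_B)<m_w|B|<\nu_{B,w}(M_B). \tag{18}
$$

Define

$$
\Phi(s)=\min_{\zeta\preceq\eta_s}\frac{\mathrm{KL}(\zeta|\nu_{B,w})}{\beta|B|}.
$$

This function is nonincreasing and takes values in $[0,C]$, with $C$ independent of $R$ and $\epsilon$. Hence there is an $s\in\{0,t_*,\dots,(n-1)t_*\}$ with

$$
\Phi(s)-\Phi(s+t_*)\le C/n\le C\epsilon^3. \tag{19}
$$

Let $\zeta$ be a minimizer for this $s$.

*Step 2: the initial state.* Tile the torus with copies of $B$, and set the $o(V)$ leftover spins to $-1$. Give the blocks independent configurations, a fraction $\varphi$ of them with law $\zeta$ and the rest with law $\nu_{B,w}$. Since $\zeta\preceq\eta_\tau$, (18) lets us choose $\varphi$ so that $\mathbb E\,m(0)=m_w+o(1)$. By independence, $\mathbb E(m(0)-m_w)^2=o(1)$.

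Let $\nu^\otimes$ be the product of the measures $\nu_{B,w}$ over all blocks, uniform on the leftover sites. Since $h=w+\lambda m_w$, we have, uniformly in $\sigma$,

$$
\frac1{\beta V}\ln\frac{d\pi}{d\nu^\otimes}=-\frac\lambda2(m-m_w)^2+\text{const}+O(1/R)+o(1).
$$

Also $\mathrm{KL}(\mu_0|\nu^\otimes)/(\beta V)=\varphi\,\Phi(s)+o(1)$. The decrease of $\mathrm{KL}(\mu_t|\pi)$ therefore implies, for all $t$,

$$
\frac\lambda2\,\mathbb E(m(t)-m_w)^2\le\varphi\,\Phi(s)-\frac{\mathrm{KL}(\mu_t|\nu^\otimes)}{\beta V}+\frac CR+o(1). \tag{20}
$$

*Step 3: the field cannot drift.* Let $t'\le t_*$ be the largest time such that $|\mathbb E\,u-w|\le\delta\epsilon/4$ on $[0,t']$. By (17), with probability $1-o(1)$,

$$
|u(t)-w|<\delta\epsilon/3\qquad\text{for all }t\le t'. \tag{21}
$$

On this event, $u_x\le w'$ up to time $t'$ when $L$ is large.

Consider a block with initial law $\zeta$. Since $\zeta\preceq\eta_s$, we can start a copy $\xi$ of the plus-boundary, field-$w'$ dynamics with $\xi(0)\sim\eta_s$ and $\xi(0)\ge\sigma(0)|_B$. On the event (21), the coupling gives $\sigma(t')|_B\le\xi(t')$. So $\sigma(t')|_B$ coincides, with probability $1-o(1)$, with the pointwise minimum of itself and $\xi(t')$. The law of this minimum is $\preceq\eta_{s+t'}\preceq\eta_{s+t_*}$.

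The function $\mathrm{KL}(\cdot|\nu_{B,w})$ is uniformly continuous on the finite-dimensional simplex of laws on $B$. Superadditivity over the blocks thus gives

$$
\frac{\mathrm{KL}(\mu_{t'}|\nu^\otimes)}{\beta V}\ge\varphi\,\Phi(s+t_*)-o(1).
$$

Insert this in (20), and use (19) and $u-w=-\lambda(m-m_w)$. The result is

$$
|\mathbb E\,u(t')-w|^2\le C\epsilon^3+o(1).
$$

For small $\epsilon$ and large $L$, this is strictly less than $(\delta\epsilon/4)^2$. By continuity and the maximality of $t'$, we must have $t'=t_*$. So (21) holds up to time $t_*\ge\epsilon^3\tau$. The two bounds give the following.

**Theorem 3.** *Consider Ising spins in $d\ge2$, with $0\le b=h/\lambda<m_*$. Fix $a\in(-m_*,b)$ and $\delta\in(0,1)$. For every sufficiently small $\epsilon$, as $L\to\infty$:*

*(a) $\sup_{\mu_0}\mathbb P\big[\theta_\epsilon>\tau_b((1-\delta)\epsilon)\big]\to0$.*

*(b) There are initial laws for which, with probability tending to one, $\epsilon<u(t)<(1+\delta)\epsilon$ for all $t\le\epsilon^3\tau_a((1+\delta)\epsilon)$.*

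To make this explicit, define the worst-case tuning time

$$
t_\epsilon=\inf\Big\{t:\limsup_{L\to\infty}\ \sup_{\mu_0}\mathbb P(\theta_\epsilon>t)\le\tfrac12\Big\}.
$$

We use two published results on the reference process as $w\to0^+$.

* In $d=2$, at every subcritical temperature, its magnetization at time $e^{\alpha/w}$ tends to $-m_*$ if $0<\alpha<\Gamma$, and to $m_*$ if $\alpha>\Gamma$ [12]. Here $\Gamma=\beta\Sigma^2/(24m_*)$, and $\Sigma$ is the surface free energy of the Wulff shape of unit area. The constant is written with $12$ in place of $24$ in Ref. [12], whose Hamiltonian is half of ours.
* In any $d\ge2$, at sufficiently low temperature, its magnetization at time $\exp(\alpha w^{1-d})$ tends to $-m_*$ for small $\alpha>0$, and to $m_*$ for large $\alpha$ [11].

Inserting these in Theorem 3, and letting $\delta\to0$ in the first case, gives the following.

**Corollary.** *Let $|h|<\lambda m_*$. In $d=2$, at every subcritical temperature,*

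$$
\lim_{\epsilon\to0}\ \epsilon\ln t_\epsilon=\frac{\beta\Sigma^2}{24\,m_*}.
$$

*In $d\ge3$, at sufficiently low temperature, $c\,\epsilon^{1-d}\le\ln t_\epsilon\le C\epsilon^{1-d}$ for small $\epsilon$. In both cases the exponent $\kappa=d-1$ in Theorem 1(b) cannot be lowered.*

The two-dimensional constant is independent of $h$ and $\lambda$, so a stronger feedback does not shorten this time scale. The quick saturation of the magnetization observed at $N=\infty$ in Ref. [1] is therefore not a general property of the scalar model.

## V. Summary

Self-tuning holds in the nonlinear model for every finite $N$, from arbitrary initial states, exactly in the region $|h|\le\lambda m_*$. For Ising spins it produces a mixture of the two pure phases with lever-rule weights, also in two dimensions. For unit spins in $d\ge3$, the region and the condensate found in Ref. [1] are rigorous lower bounds for the true ones. For Ising spins the worst-case tuning time is a nucleation time, whose exponential constant we have identified in $d=2$.

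Three questions remain open. The sharp results concern the first tuning time and the total time spent out of tune, while the bound on $\mathbb E|u(t)|$ that Theorem 1(a) gives at every time is weaker by a square root. The exponent $\kappa$ is not claimed to be optimal for continuous spins. Finally, particular quenches may relax much faster than the worst case, and we have not proved the $t^{1/2}$ growth law expected for them.
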